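\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ld{\mathcal L}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\dv{\operatorname{div}}

\title[Higher eigenvalues of operators with drift]
{Sharp lower bounds for the higher eigenvalues\\ of elliptic operators with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how small the real part of the $k$-th Dirichlet eigenvalue of an elliptic operator can be when its drift is bounded by a given constant. For $k=1$ the answer is the Faber--Krahn inequality of Hamel, Nadirashvili and Russ. For $k\ge2$ the eigenvalues may be complex and have no variational characterization.

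Among sets of given volume, we find the exact minimum for $k=2$ (a Krahn--Szeg\H o inequality), and the infimum for every $k$ up to a factor depending only on the dimension (a Li--Yau inequality). In a fixed Lipschitz domain, we show that the infimum decays exponentially in the size of the drift, at a rate equal to the largest radius of $k$ disjoint equal balls in the domain.

The proofs combine a weighted symmetrization of the heat flow, a duality lemma for invariant subspaces, and a Harnack-type bound with exact exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a nonempty bounded open set. This paper is about the Dirichlet spectrum of the operator
\begin{equation}\label{op}
\ld u:=\dv(A(x)\nabla u)+b(x)\cdot\nabla u,
\end{equation}
whose coefficients are real, bounded and measurable, and satisfy
\begin{equation}\label{hyp}
A=A^T\ge I,\qquad |b|\le K\qquad\text{in }\Omega,
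\end{equation}
for some $K\ge0$. The spectrum of $-\ld$ is an infinite sequence of eigenvalues $\lambda_j=\lambda_j(-\ld,\Omega)$. We repeat them according to algebraic multiplicity and order them so that
$$
\lambda_1\le\re\lambda_2\le\re\lambda_3\le\dots
$$
The first eigenvalue is real, but the second need not be. For instance, if $A=I$ and $b=K(-x_2,x_1)$ in the unit disk, the double eigenvalue $j_{1,1}^2$ of the Laplacian splits into $j_{1,1}^2\pm iK$. The numbers $\re\lambda_k$ are the decay rates of the modes of the equation $u_t=\ld u$.

For $s>0$, let $\lambda_*(s)$ be the first Dirichlet eigenvalue of $-\Delta+K\frac{x}{|x|}\cdot\nabla$ in the ball $B$ of volume $s$ centered at the origin:
\begin{equation}\label{lstar}
\lambda_*(s)=\min_{0\ne v\in H^1_0(B)}\frac{\int_B|\nabla v|^2e^{-K|x|}\,dx}{\int_Bv^2e^{-K|x|}\,dx}.
\end{equation}
The least possible value of $\lambda_1$ was found by Hamel, Nadirashvili and Russ \cite{HNR1,HNR2}.

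\smallskip
\noindent{\bf Theorem A.} {\it Assume \eqref{hyp}, with $\Omega$ a $C^2$ domain and $A$ Lipschitz. Then $\lambda_1\ge\lambda_*(|\Omega|)$.}
\smallskip

To our knowledge, the same question for the rest of the spectrum has remained open, already for $k=2$, and even at the level of exponential rates as $K\to\infty$. Our aims are:
\begin{itemize}
\item[(a)] to find the exact minimum of $\re\lambda_2$, for given $|\Omega|$ and $K$;
\item[(b)] to find the infimum of $\re\lambda_k$ under the same constraints, up to a factor independent of $k$, $K$ and $|\Omega|$, and the limiting optimal shape as $K\to\infty$;
\item[(c)] to find the exact exponential rate of the infimum of $\re\lambda_k$ when the domain is fixed and only the drift varies.
\end{itemize}

Two kinds of tools are available for related questions. The theory of $\lambda_1$ uses the positivity of its eigenfunction, while the theory of higher eigenvalues of self-adjoint operators uses the min--max principle. Neither applies to $\re\lambda_k$. Nor can one treat the drift as a perturbation, since it can create many eigenvalues which are exponentially small in $K$.

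We work instead with the heat flow. For (a), we symmetrize the positive and negative parts of an oscillating solution at each time, and obtain an energy inequality in which the drift has been absorbed by a weight. For (b) and (c), we use that $\re\lambda_1+\dots+\re\lambda_k$ is the rate at which the flow contracts volumes in a $k$-dimensional invariant subspace. A duality argument converts slow contraction into a family of solutions whose maxima decay slowly and which overlap very little. Each of these solutions must stay close to its maximum on a large set, and these sets have to fit into $\Omega$.

\section{Main results}\label{sec-main}

Throughout, $\omega_n$ is the volume of the unit ball, and $c,C$ (with or without indices) are positive constants depending only on $n$. We set
$$
\gamma_k=\frac1k\sum_{j=1}^k\re\lambda_j,\qquad\text{so that}\qquad\gamma_k\le\re\lambda_k .
$$

\subsection{The Krahn--Szeg\H o inequality with drift}

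Among sets of given volume, the second Dirichlet eigenvalue of the Laplacian is minimized by two equal balls. This theorem of Krahn, also associated with Hong and Szeg\H o, is proved by applying the Faber--Krahn inequality to two nodal domains; see \cite[Chapter 4]{He}. With Theorem~A in place of the Faber--Krahn inequality, that argument extends to a \emph{real} second eigenvalue of \eqref{op}, up to regularity issues. It says nothing about a non-real one, because the real and imaginary parts of the eigenfunction then solve a coupled system. The inequality nevertheless holds in all cases.

\begin{thm}\label{thmKS}
Assume \eqref{hyp}. Then
\begin{equation}\label{KS}
\re\lambda_2(-\ld,\Omega)\ge\lambda_*\bigl(|\Omega|/2\bigr).
\end{equation}
If equality holds, then $\Omega$ is, up to a null set, the union of two disjoint balls of the same radius.
\end{thm}

\subsection{The Li--Yau inequality with drift}

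Define $R>0$ by
\begin{equation}\label{defR}
\omega_nR^n=|\Omega|/k .
\end{equation}
For the Laplacian, Berezin \cite{Bz} and Li and Yau \cite{LY} proved that $\gamma_k\ge cR^{-2}$, with the best constant. Testing \eqref{op} on an orthonormal basis of an invariant subspace extends this to $\gamma_k\ge cR^{-2}-K^2/2$, which is void as soon as $KR$ is large. In that range, the only general bound we know of is $\re\lambda_k\ge\lambda_1\ge\lambda_*(|\Omega|)$. Its exponential factor is $\exp(-k^{1/n}KR)$. The next theorem gives the correct exponent and the correct power in front of it.

\begin{thm}\label{thmLY}
Assume \eqref{hyp}. For every $k\ge1$, with $R$ as in \eqref{defR},
\begin{equation}\label{LY}
\frac1k\sum_{j=1}^k\re\lambda_j(-\ld,\Omega)\ \ge\ c\,R^{-2}(1+KR)^{n+1}e^{-KR}\ \ge\ c_1\,\lambda_*\bigl(|\Omega|/k\bigr).
\end{equation}
\end{thm}

Both theorems are sharp, as the following construction shows.

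\begin{prop}\label{propopt}
Suppose that $\Omega$ contains $k$ disjoint open balls of radius $\rho$. Then there is a drift with $|b|\le K$ such that $\ld=\Delta+b\cdot\nabla$ has real spectrum and
\begin{equation}\label{opt}
\lambda_k(-\ld,\Omega)\le\lambda_*(\omega_n\rho^n)\le C\rho^{-2}(1+K\rho)^{n+1}e^{-K\rho}.
\end{equation}
\end{prop}

Thus equality is attained in \eqref{KS}. Moreover, for all $k$, $K$ and $s$,
$$
c_1\lambda_*(s/k)\le\inf\bigl\{\re\lambda_k(-\ld,\Omega):\ |\Omega|=s,\ \text{\eqref{hyp} holds}\bigr\}\le\lambda_*(s/k).
$$
We do not determine the exact infimum for $k\ge3$. For $K=0$ this is the classical problem of minimizing the $k$-th eigenvalue of the Laplacian, for which $k$ equal balls are in general not optimal \cite[Chapter 5]{He}. For large drifts, however, they are the only limiting shape.

\begin{thm}\label{thmshape}
Fix $k\ge1$ and $R>0$. Let $\Omega_j$ be bounded open sets of volume $k\omega_nR^n$, and let $\ld_j=\Delta+b_j\cdot\nabla$ with $|b_j|\le K_j$, $K_j\to\infty$. Assume that
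$$
\limsup_{j\to\infty}K_j^{-1}\log\re\lambda_k(-\ld_j,\Omega_j)\le-R.
$$
Then there are sets $U_j$, each a union of $k$ disjoint equal balls, such that $|\Omega_j\triangle U_j|\to0$.
\end{thm}

\begin{rem}
Theorem \ref{thmLY} bounds the number of exponentially small eigenvalues: if $K\rho\ge C$, then at most $|\Omega|/(\omega_n\rho^n)$ eigenvalues satisfy $\re\lambda\le K^2e^{-K\rho}$. Indeed, if $k$ of them do, then \eqref{LY} gives $c(1+KR)^{n-1}e^{-KR}\le e^{-K\rho}$, and this forces $R\ge\rho$ when $K\rho$ is large.
\end{rem}

\subsection{Large drifts in a fixed domain}

Exponentially small eigenvalues have been studied for a long time when $b=Kb_0$, with $b_0$ a fixed smooth field and $K\to\infty$. We refer to Friedman \cite{Fr} for $\lambda_1$, and to Freidlin and Wentzell \cite[Chapter 6]{FW}. Precise asymptotics of the higher eigenvalues are known for gradient fields \cite{BGK} and for non-gradient fields with a Gibbs invariant measure \cite{LM}. Related discrete-time models with finitely many attractors are treated in \cite{BB,Bg}. These works make assumptions on the dynamics, and their error terms depend on the field. They do not apply to the extremal problem, where the drift is only measurable and may change with $K$.

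The answer to that problem is geometric. Let $\rho_k=\rho_k(\Omega)$ be the \emph{packing radius}, that is, the largest $\rho$ such that $\Omega$ contains $k$ disjoint open balls of radius $\rho$. We assume that for some $\delta\in(0,\omega_n]$,
\begin{equation}\label{dens}
|B_r(z)\setminus\Omega|\ge\delta r^n\qquad\text{for all }z\in\partial\Omega,\ 0<r\le\operatorname{diam}\Omega .
\end{equation}
Every bounded Lipschitz domain has this property.

\begin{thm}\label{thmpack}
Assume \eqref{dens}, and set $\Lambda_k(K)=\inf_{|b|\le K}\re\lambda_k(-\Delta-b\cdot\nabla,\Omega)$. If $K\rho_k\ge1$, then
\begin{equation}\label{pack}
c\,\delta\,k^{-2}(K\rho_k)^{1-n}\,e^{-K\rho_k}\ \le\ \rho_k^2\,\Lambda_k(K)\ \le\ C(K\rho_k)^{n+1}\,e^{-K\rho_k}.
\end{equation}
In particular, for every $k\ge1$,
$$
\lim_{K\to\infty}-\frac1K\log\Lambda_k(K)=\rho_k(\Omega).
$$
\end{thm}

\begin{rem}
Some condition on $\partial\Omega$ is needed. Removing finitely many points from $\Omega$ can make $\rho_k$ arbitrarily small, and does not change the spectrum.
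\end{rem}

Section \ref{sec-aux} contains the notation and the three lemmas on which the proofs rest. The lower bounds and Theorem \ref{thmshape} are proved in Section \ref{sec-proofs}, and Proposition \ref{propopt} in Section \ref{sec-opt}. The appendix recalls standard spectral facts and proves that $\lambda_*$ is convex.

\section{Notation and auxiliary results}\label{sec-aux}

\subsection{Notation}

We write $S_t=e^{t\ld}$ for the Dirichlet heat semigroup in $\Omega$. It preserves positivity and is a contraction of $L^\infty(\Omega)$. Generalized eigenfunctions of $\ld$ belong to $H^1_0(\Omega)\cap L^\infty(\Omega)\cap C(\Omega)$; see Section~\ref{app1}.

We call $u$ an \emph{admissible solution} if $u(t)=S_tf$, where $f$ is real-valued and is a finite sum of generalized eigenfunctions. Such a solution stays in a finite-dimensional space, so it is a smooth function of $t$ with values in $H^1_0\cap L^\infty$. By the contraction property, $\sup_\Omega u^+(t)$ is nonincreasing in $t$.

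We set
$$
\sigma(r)=n\omega_nr^{n-1},\qquad m(r)=\sigma(r)e^{-Kr}.
$$
Given an admissible solution, we let $s(t)=|\{u(t)>0\}|$, and we denote by $v(t,|x|)$ the symmetric decreasing rearrangement of $u^+(t)$. By the P\'olya--Szeg\H o inequality, this rearrangement belongs to $H^1_0$ of the centered ball of volume $s(t)$. Hence $v(t,\cdot)$ is locally absolutely continuous on $(0,\infty)$. Since rearrangement is a contraction in $L^\infty$, the function $v$ is locally Lipschitz in $t$, uniformly in $r$.

\subsection{Weighted symmetrization of the heat flow}

The next lemma follows Talenti's level set method \cite{Ta}. Its parabolic form goes back to \cite{Ba,MR}, and comparison results close to part (ii), with drift terms, are in \cite{ALT}. We include a proof because we need the volume of the positivity set at each time.

\begin{lem}\label{lemsym}
Assume \eqref{hyp} and let $u$ be an admissible solution.

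(i) The function $E(t)=\int_0^\infty v(t,r)^2m(r)\,dr$ is locally Lipschitz. At each time at which $E$ is differentiable and $s(t)>0$,
\begin{equation}\label{energy}
E'(t)\le-2\lambda_*(s(t))\,E(t).
\end{equation}
If equality holds at such a time, then $\{u(t)>0\}$ is a ball up to a null set.

(ii) For $0\le t_1<t_2$ and almost every $r>0$,
\begin{equation}\label{flux}
m(r)\int_{t_1}^{t_2}|v_r(t,r)|\,dt\le\int_0^r\bigl(v(t_1,\rho)-v(t_2,\rho)\bigr)m(\rho)\,d\rho .
\end{equation}
\end{lem}

\begin{proof}
Let $G(\theta)=\theta$ or $G(\theta)=\theta^2$, and let $\varphi\in C^1([0,\infty))$ be nonnegative and nonincreasing. Put
$$
\psi(r)=\varphi(r)e^{-Kr},\qquad J(t)=\int_0^\infty G(v(t,r))\,\varphi(r)\,m(r)\,dr .
$$
The function $J$ is locally Lipschitz. Fix a time $t_0>0$ at which it is differentiable, and write $u=u(t_0)$, $v=v(t_0,\cdot)$, $M=\sup u^+$. If $M=0$, then $J$ has a minimum at $t_0$, so $J'(t_0)=0$ and \eqref{Jprime} below is trivial. We thus assume $M>0$. For $\theta>0$, define $r(\theta)$ by $\omega_nr(\theta)^n=|\{u>\theta\}|$, and let $P(\theta)$ be the perimeter of $\{u>\theta\}$ in $\R^n$.

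\smallskip
{\it Step 1: the time derivative.}
Set $h(\theta)=0$ for $\theta\le0$. For $\theta>0$, let $h(\theta)$ be the mean of $\psi(|x|)$ over $\{x:v(|x|)=\theta\}$ if this set has positive measure, and $h(\theta)=\psi(r(\theta))$ otherwise. Then $h$ is nondecreasing, and the rearrangement of $h(u)$ is $h(v(|x|))$. Since $\psi$ is nonincreasing,
$$
\int_{B_\rho}h(v(|x|))\,dx\le\int_{B_\rho}\psi(|x|)\,dx\qquad\text{for all }\rho>0 .
$$
The Hardy--Littlewood inequality and the layer cake formula give, for all $t$,
$$
\int_\Omega G(u^+(t))\,h(u)\,dx\le\int_{\R^n}G(v(t,|x|))\,h(v(|x|))\,dx\le J(t),
$$
with equality for $t=t_0$. The left-hand side is differentiable at $t_0$ by dominated convergence, because $h(u)=0$ where $u\le0$. The two derivatives must agree, so
\begin{equation}\label{step1}
J'(t_0)=\int_\Omega\Psi(u)\,\ld u\,dx,\qquad\text{where }\Psi:=G'h .
\end{equation}
The function $\Psi$ is nondecreasing and vanishes on $(-\infty,0]$.

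\smallskip
{\it Step 2: the second-order term.}
Let $g=\dv(A\nabla u)\in L^2(\Omega)$ and $\Phi(\theta)=-\int_{\{u>\theta\}}g$ for $\theta\ge0$. Testing with $\min\{(u-\theta)^+,\eps\}$ gives
$$
\int_\theta^{\theta+\eps}\Phi=\int_{\{\theta<u<\theta+\eps\}}A\nabla u\cdot\nabla u\ge\int_{\{\theta<u<\theta+\eps\}}|\nabla u|^2 .
$$
As $\Phi$ is right-continuous, $\Phi\ge0$. The coarea formula and the Cauchy--Schwarz inequality yield $P^2\le\Phi\,\sigma(r)|r'|$ for a.e.\ $\theta$, where $r=r(\theta)$. By the isoperimetric inequality $P\ge\sigma(r)$, we get
\begin{equation}\label{iso}
\Phi\,|r'|\ge\frac{P^2}{\sigma(r)}\ge P\ge\sigma(r)\qquad\text{for a.e. }\theta\in(0,M).
\end{equation}
Split $\Psi=\Psi_a+\Psi_s$, with $\Psi_a(\theta)=\int_0^\theta\Psi'$. Then $\Psi_s$ is nondecreasing and vanishes on $(-\infty,0]$. A nonempty superlevel set of $\Psi_s(u)$ at a positive height has the form $\{u>\theta\}$ with $\theta\ge0$, or $\{u\ge\theta\}$ with $\theta>0$. The integral of $-g$ over it is $\Phi(\theta)$ or $\Phi(\theta^-)$, and is nonnegative. Hence $\int g\Psi_s(u)\le0$, and Fubini's theorem gives
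\begin{equation}\label{step2}
\int_\Omega g\,\Psi(u)\le\int_\Omega g\,\Psi_a(u)=-\int_0^M\Phi\,\Psi'\,d\theta .
\end{equation}

\smallskip
{\it Step 3: absorbing the drift.}
By the coarea formula,
\begin{equation}\label{step3}
\int_\Omega\Psi(u)\,b\cdot\nabla u\le K\int_0^M\Psi P\,d\theta .
\end{equation}
For a.e.\ $\theta\in(0,M)$ we have
$$
\Psi'=G''\varphi(r)e^{-Kr}+G'|\varphi'(r)|e^{-Kr}|r'|+K\Psi|r'| .
$$
By \eqref{iso}, the contribution of the last term to \eqref{step2} is at most the opposite of the right-hand side of \eqref{step3}. Using \eqref{iso} also for the middle term, we deduce from \eqref{step1} that
\begin{equation}\label{Jprime}
J'(t_0)\le-\int_0^M\Bigl(G''(\theta)\,\varphi(r)e^{-Kr}\Phi(\theta)+G'(\theta)\,|\varphi'(r)|\,m(r)\Bigr)d\theta .
\end{equation}

\smallskip
{\it Step 4: conclusion.}
The function $v$ is monotone and locally absolutely continuous, and $v(r(\theta))=\theta$ on $(0,M)$. Therefore $|v_r(r(\theta))|\,|r'(\theta)|=1$ for a.e.\ $\theta$, and
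$$
\int_0^M\beta(r(\theta))\,d\theta=\int_0^\infty\beta\,|v_r|\,dr\qquad\text{for every Borel function }\beta\ge0 .
$$

Take $G(\theta)=\theta^2$ and $\varphi=1$. By \eqref{Jprime}, \eqref{iso} and \eqref{lstar},
$$
-\frac{E'(t_0)}2\ge\int_0^M\frac{P^2}{\sigma(r)^2}\,\frac{m(r)}{|r'|}\,d\theta\ge\int_0^M\frac{m(r)}{|r'|}\,d\theta=\int_0^\infty v_r^2\,m\,dr\ge\lambda_*(s(t_0))E(t_0).
$$
This is \eqref{energy}. In case of equality, $P=\sigma(r)$ for a.e.\ $\theta\in(0,M)$. The corresponding sets $\{u>\theta\}$ are then balls up to null sets, and so is their increasing union.

Now take $G(\theta)=\theta$ and $\varphi(r)=\int_r^\infty\zeta$, with $0\le\zeta\in C_c(0,\infty)$. Then
$$
J(t)=\int_0^\infty\zeta(r)\int_0^rv(t,\rho)m(\rho)\,d\rho\,dr,
$$
and \eqref{Jprime} reads $J'\le-\int_0^\infty\zeta\,m\,|v_r|\,dr$. We integrate over $(t_1,t_2)$. Since $\zeta$ is arbitrary, \eqref{flux} follows.
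\end{proof}

\subsection{A duality lemma for invariant subspaces}

The following lemma replaces the min--max principle. The normalization in the first half of its proof is that of John's ellipsoid theorem \cite{Jo}, in the dual form due to Kiefer and Wolfowitz \cite{KW}. We write $\langle\cdot,\cdot\rangle$ for the Hermitian product of $\C^k$.

\begin{lem}\label{lemdual}
Assume \eqref{hyp}, and let $k\ge1$, $T>0$. There exist a continuous map $F:\Omega\to\C^k$ with $|F|\le1$, finitely many unit vectors $a_i\in\C^k$, and weights $\pi_i>0$ with $\sum_i\pi_i=1$, such that
\begin{equation}\label{frame}
\sum_i\pi_i|\langle z,a_i\rangle|^2=\frac{|z|^2}k\qquad\text{for all }z\in\C^k,
\end{equation}
and with the following property. The functions $u_i(t)=S_t\bigl(\re\langle F,a_i\rangle\bigr)$ are admissible solutions, they satisfy
\begin{equation}\label{overlap}
|u_i|\le1,\qquad\sum_i\pi_iu_i^2\le\frac1k\qquad\text{in }[0,\infty)\times\Omega,
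\end{equation}
and the numbers $\eta_i:=1-\sup_\Omega u_i(T)\ge0$ satisfy
\begin{equation}\label{slow}
\sum_i\pi_i\eta_i\le T\gamma_k .
\end{equation}
\end{lem}

\begin{proof}
By triangularizing $\ld$ on its generalized eigenspaces, we find a complex invariant subspace of dimension $k$ on which $-\ld$ has eigenvalues $\lambda_1,\dots,\lambda_k$. Let $F_0:\Omega\to\C^k$ have as components a basis of this subspace. The closure $\mathcal Z$ of $F_0(\Omega)$ is compact and spans $\C^k$.

The convex hull of the matrices $zz^*$, $z\in\mathcal Z$, is compact and contains a positive definite matrix. Let $\Gamma=\sum_i\pi_iz_iz_i^*$, with $\pi_i>0$, $\sum_i\pi_i=1$ and $z_i\in\mathcal Z$, maximize the determinant on this hull. Differentiating $\log\det((1-\eps)\Gamma+\eps zz^*)$ at $\eps=0^+$ gives
$$
z^*\Gamma^{-1}z\le k\qquad\text{for all }z\in\mathcal Z .
$$
Since $\sum_i\pi_iz_i^*\Gamma^{-1}z_i=k$, equality holds at each $z_i$. Set $F=(k\Gamma)^{-1/2}F_0$ and $\xi_i=(k\Gamma)^{-1/2}z_i$. Then
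$$
|F|\le1,\qquad|\xi_i|=1,\qquad\xi_i\in\overline{F(\Omega)},\qquad\sum_i\pi_i\xi_i\xi_i^*=\tfrac1kI .
$$

By invariance, $S_TF=NF$ for a constant matrix $N$ with $|\det N|=e^{-kT\gamma_k}$. Write $N=UH$, with $U$ unitary and $H$ positive definite, and put $a_i=U\xi_i$. Then \eqref{frame} holds. The $u_i$ are admissible because $\ld$ has real coefficients.

For each unit vector $a$ we have $\re\langle S_tF,a\rangle=S_t(\re\langle F,a\rangle)\le1$. Thus $|S_tF|\le1$, and \eqref{overlap} follows from \eqref{frame}. Finally, since $\xi_i\in\overline{F(\Omega)}$,
$$
\sup_\Omega u_i(T)=\sup_\Omega\re\langle UHF,U\xi_i\rangle\ge\langle H\xi_i,\xi_i\rangle .
$$
By the arithmetic--geometric mean inequality,
$$
\sum_i\pi_i\sup_\Omega u_i(T)\ge\frac{\operatorname{tr}H}k\ge(\det H)^{1/k}=e^{-T\gamma_k}\ge1-T\gamma_k .
$$
This is \eqref{slow}.
\end{proof}

\subsection{A Harnack-type bound with exact exponent}

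Here $A=I$. We extend $b$ by zero and let $p(t,x,y)$ be the heat kernel of $\Delta+b\cdot\nabla$ in $\R^n$. It satisfies $\int p(t,x,y)\,dy=1$, and $S_tf(x)\le\int_\Omega p(t,x,y)f^+(y)\,dy$ for bounded real $f$.

Rescaling to the length $1/K$ gives Harnack inequalities with constant $e^{CK\rho}$ at distance $\rho$. Sirakov and Souplet \cite{SS} combine such inequalities with duality to bound $\lambda_1$ from below, also for unbounded coefficients. Theorem \ref{thmpack} requires a parabolic estimate of this kind with $C=1$, which we obtain from a barrier.

\begin{lem}\label{lemker}
Let $K\rho\ge1$. There exists $T\in(0,2\rho/K]$ such that
$$
p(T,x,y)\ge c\,\rho^{-n}e^{-K\rho}\qquad\text{whenever }|x-y|\le\rho .
$$
\end{lem}

\begin{proof}
By scaling we may assume $K=1$. Aronson's lower bound \cite{Ar} provides $t_1=t_1(n)\in(0,1]$ such that $p(1,x,y)\ge c\exp(-|x-y|^2/(2t_1))$ for all $x,y$. Fix $y$ and set
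$$
\phi(t,x)=t^{-n}\exp\Bigl(-\frac{|x-y|^2}{2t}-\frac t2\Bigr).
$$
A direct computation gives
$$
\phi_t-\Delta\phi-b\cdot\nabla\phi\le\phi_t-\Delta\phi+|\nabla\phi|=-\frac12\Bigl(\frac{|x-y|}t-1\Bigr)^2\phi\le0 .
$$
Since $p(1,\cdot,y)\ge c\,\phi(t_1,\cdot)$, the comparison principle yields $p(1+t-t_1,x,y)\ge c\,\phi(t,x)$ for $t\ge t_1$. Take $t=\rho$ and $T=1+\rho-t_1\le2\rho$. It remains to note that $\phi(\rho,x)\ge\rho^{-n}e^{-\rho}$ for $|x-y|\le\rho$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

We begin with the second eigenvalue. The proof uses that $\lambda_*$ is strictly decreasing and strictly convex, which is Proposition \ref{propconv} in the appendix.

\begin{proof}[Proof of Theorem \ref{thmKS}]
We claim that there are admissible solutions $u_1,u_2$, numbers $\beta_1,\beta_2\le\re\lambda_2$ and a time $T>0$ such that
\begin{itemize}
\item $u_j(T)=e^{-\beta_jT}u_j(0)$ for $j=1,2$;
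\item for each $t$, the sets $\{u_1(t)>0\}$ and $\{u_2(t)>0\}$ are disjoint and have positive measure.
\end{itemize}
The spectrum in $\Omega$ is the union, with multiplicities, of the spectra in its connected components. In each component the principal eigenvalue is algebraically simple. So at least one of the following cases occurs.

\smallskip
{\it Case 1: two distinct components have principal eigenvalues $\beta_1,\beta_2\le\re\lambda_2$.} Let $\phi_1,\phi_2$ be their positive eigenfunctions, extended by zero. Take $u_j=e^{-\beta_jt}\phi_j$ and $T=1$.

\smallskip
{\it Case 2: some component has a non-principal eigenvalue $\lambda=\beta+i\nu$ with $\beta\le\re\lambda_2$.} Let $\phi$ be a corresponding eigenfunction, extended by zero and chosen real if $\nu=0$. Take
$$
u_1(t)=\re(e^{-\lambda t}\phi),\qquad u_2=-u_1,\qquad\beta_1=\beta_2=\beta,
$$
with $T=2\pi/|\nu|$ if $\nu\ne0$ and $T=1$ otherwise. The function $u_1(t)$ is never identically zero, since the real and imaginary parts of $\phi$ are linearly independent when $\nu\ne0$. It is orthogonal to the positive principal eigenfunction of the adjoint operator in that component. Hence it changes sign for each $t$. This proves the claim.

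\smallskip
Let $E_j$ and $s_j$ be associated with $u_j$ as in Lemma \ref{lemsym}. We have $E_j>0$ and $E_j(T)=e^{-2\beta_jT}E_j(0)$. Integrating \eqref{energy} therefore gives
$$
\beta_j\ge\frac1T\int_0^T\lambda_*(s_j(t))\,dt .
$$
Since $s_1(t)+s_2(t)\le|\Omega|$, convexity and monotonicity imply
$$
\re\lambda_2\ge\frac{\beta_1+\beta_2}2\ge\frac1T\int_0^T\frac{\lambda_*(s_1(t))+\lambda_*(s_2(t))}2\,dt\ge\lambda_*\bigl(|\Omega|/2\bigr).
$$

Suppose that equality holds. Then for a.e.\ $t\in(0,T)$ we have $s_1(t)=s_2(t)=|\Omega|/2$, and \eqref{energy} is an equality for both solutions. At such a time the two positivity sets are, up to null sets, disjoint balls of volume $|\Omega|/2$ contained in $\Omega$. The last assertion follows.
\end{proof}

For Theorem \ref{thmLY} we need a lower bound on the $L^2$ norm of a solution whose maximum decays slowly. It is a parabolic counterpart of Chiti's reverse H\"older inequality \cite{Ch}. Playing such a bound against a pointwise bound for a sum of squares is a familiar way to count eigenvalues in the self-adjoint case; see P.~Li \cite{Li}. Here the volume has to be located to within $O(1/K)$, since it appears in the exponent of \eqref{LY}.

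\begin{lem}\label{lemmass}
Assume \eqref{hyp} with $K\ge1$. Let $\eps\in(0,1]$ and $T=\eps^{-1}K^{-n-2}e^K$. Let $u$ be an admissible solution with $|u|\le1$, and set $\eta=1-\sup_\Omega u(2T)$. Then
\begin{equation}\label{mass}
\frac1T\int_0^T\!\!\int_\Omega u^2\,dx\,dt\ge\omega_n+\frac{n\omega_n}K-C\Bigl(\eta+\frac{\eps^2}K\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $\ell=1+1/K$ and $d(t,r)=1-v(t,r)\in[0,1]$. The function $d$ is nondecreasing in $r$, and $d(t,0^+)\le\eta$ for $t\le2T$. Define
$$
Z(r)=\int_0^rm,\qquad\tau(r)=\int_0^r\frac Zm,\qquad D(t)=\frac1{Z(\ell)}\int_0^\ell d(t,r)\,m(r)\,dr .
$$
We have $0\le D\le1$. The right-hand side of \eqref{flux} is continuous in $r$, hence nonnegative for all $r$. So $D$ is nondecreasing.

Since $d$ is nondecreasing in $r$, we have $\int_0^rd(t,\cdot)\,m\le Z(r)D(t)$ for $r\le\ell$. Hence \eqref{flux} gives, for $t_1\in\{0,T\}$ and a.e.\ $r\le\ell$,
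$$
\int_{t_1}^{t_1+T}d_r(t,r)\,dt\le\frac{Z(r)}{m(r)}\,D(t_1+T).
$$
Integrating in $r$, we obtain
\begin{equation}\label{avg}
\frac1T\int_{t_1}^{t_1+T}d(t,r)\,dt\le\eta+\frac{\tau(r)}T\,D(t_1+T),\qquad0<r\le\ell .
\end{equation}

Next we estimate $\tau$. We have
$$
\frac{Z(r)}{m(r)}=e^{Kr}\int_0^r\Bigl(\frac\rho r\Bigr)^{n-1}e^{-K\rho}\,d\rho\le e^{Kr}\min\Bigl\{r,\frac{(n-1)!}{K^nr^{n-1}}\Bigr\}\le\frac CK\,(1+Kr)^{1-n}e^{Kr}.
$$
Since $\int_0^y(1+z)^{1-n}e^z\,dz\le C(1+y)^{1-n}e^y$, it follows that $\tau(r)\le CK^{-2}(1+Kr)^{1-n}e^{Kr}$. Thus $\tau\sigma\le CK^{-n-1}e^{Kr}$. Also $Z(\ell)\ge Z(1/K)\ge cK^{-n}$. Consequently
\begin{equation}\label{tau}
\frac1{Z(\ell)}\int_0^\ell\tau m\le\frac CK,\qquad\int_0^\ell\tau\sigma\le CK^{-n-2}e^K=C\eps T .
\end{equation}

We use \eqref{avg} twice. First take $t_1=T$, multiply by $m/Z(\ell)$ and integrate over $(0,\ell)$. As $D$ is nondecreasing, $D(2T)\le1$ and $1/T\le C\eps$, we get
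$$
D(T)\le\eta+\frac C{KT}\le\eta+\frac{C\eps}K .
$$
Then take $t_1=0$, multiply by $\sigma$ and integrate over $(0,\ell)$. By \eqref{tau},
$$
\frac1T\int_0^T\!\!\int_0^\ell d(t,r)\,\sigma(r)\,dr\,dt\le C\eta+C\eps D(T)\le C\Bigl(\eta+\frac{\eps^2}K\Bigr).
$$
Finally, $v^2\ge1-2d$ gives
$$
\int_\Omega u(t)^2\,dx\ge\int_0^\ell v^2\sigma\,dr\ge\omega_n\ell^n-2\int_0^\ell d(t,r)\,\sigma(r)\,dr .
$$
Since $\ell^n\ge1+n/K$, this proves \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLY}]
The change of variables $x\mapsto x/R$ replaces $K$ by $KR$ and multiplies the eigenvalues by $R^2$. So we may assume $R=1$, that is, $|\Omega|=k\omega_n$. We may also assume $K\ge1$, since otherwise \eqref{hyp} holds with $K=1$, and this changes the desired bound by a constant factor only.

Let $\eps$ and $T$ be as in Lemma \ref{lemmass}, and apply Lemma \ref{lemdual} with time $2T$. We write \eqref{mass} for each $u_i$ and sum with the weights $\pi_i$. By \eqref{overlap} and \eqref{slow},
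$$
\omega_n=\frac{|\Omega|}k\ge\omega_n+\frac{n\omega_n}K-C\Bigl(2T\gamma_k+\frac{\eps^2}K\Bigr).
$$
Fix $\eps=\eps(n)$ such that $C\eps^2\le n\omega_n/2$. Then
$$
\gamma_k\ge\frac c{KT}=c\,\eps\,K^{n+1}e^{-K},
$$
which is the first inequality in \eqref{LY}. The second follows from the bound on $\lambda_*$ in \eqref{opt}, proved in Section \ref{sec-opt}.
\end{proof}

Theorems \ref{thmshape} and \ref{thmpack} both follow from the next proposition, which needs no assumption on $\partial\Omega$.

\begin{prop}\label{propballs}
There is $c_0=c_0(n)>0$ with the following property. Assume \eqref{hyp} with $A=I$, and let $K\rho\ge1$, $0<\delta\le\omega_n$. If
\begin{equation}\label{small}
\gamma_k\le c_0\,\delta\,k^{-2}\rho^{-2}(K\rho)^{1-n}e^{-K\rho},
\end{equation}
then there are $k$ points of $\Omega$, at mutual distances at least $2\rho$, such that each of these points $x$ satisfies
\begin{equation}\label{inside}
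|B_{\rho+1/K}(x)\setminus\Omega|<\delta K^{-n}.
\end{equation}
\end{prop}

\begin{proof}
Let $\bar\rho=\rho+1/K\le2\rho$, and let $T\le4\rho/K$ be given by Lemma \ref{lemker} for the radius $\bar\rho$. Apply Lemma \ref{lemdual} with this $T$. Extend $F$ by zero outside $\Omega$, and set $f_i=\re\langle F,a_i\rangle$. Note that $\gamma_k>0$ by Theorem \ref{thmLY}.

Call an index $i$ \emph{good} if $\eta_i<2kT\gamma_k$. By \eqref{slow}, the good indices have total weight at least $1-\frac1{2k}$. For each good $i$, choose $x_i\in\Omega$ with $u_i(T,x_i)>1-2kT\gamma_k$. By Lemma \ref{lemker},
$$
2kT\gamma_k\ge\int_{\R^n}p(T,x_i,y)\bigl(1-f_i^+(y)\bigr)dy\ge c\rho^{-n}e^{-K\rho}\int_{B_{\bar\rho}(x_i)}(1-f_i^+)\,dy .
$$
Let $\mathcal E_i=\{y\in B_{\bar\rho}(x_i):f_i(y)\le1-\frac1{16k}\}$. If $c_0$ is small enough, then \eqref{small} gives
$$
|\mathcal E_i|\le Ck^2K^{-1}\rho^{n+1}e^{K\rho}\gamma_k\le Cc_0\,\delta K^{-n}<\tfrac12\delta K^{-n}.
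$$
Since $B_{\bar\rho}(x_i)\setminus\Omega\subset\mathcal E_i$, each $x_i$ satisfies \eqref{inside}.

Suppose that $i,j$ are good and $|x_i-x_j|<2\rho$. The ball of radius $1/K$ centered at $(x_i+x_j)/2$ lies in $B_{\bar\rho}(x_i)\cap B_{\bar\rho}(x_j)$, and its volume exceeds $|\mathcal E_i|+|\mathcal E_j|$. So it contains a point $y\notin\mathcal E_i\cup\mathcal E_j$. At this point,
$$
|F(y)-a_i|^2\le2-2f_i(y)\le\frac1{8k},
$$
and likewise for $a_j$. Hence $|a_i-a_j|^2\le\frac1{2k}$, and
$$
|\langle a_i,a_j\rangle|^2\ge\Bigl(1-\frac1{4k}\Bigr)^2\ge1-\frac1{2k}.
$$
By \eqref{frame} with $z=a_i$, the good indices $j$ with $|x_i-x_j|<2\rho$ therefore have total weight at most $\frac2{2k-1}$.

Now choose, among the points $x_i$, a maximal family with mutual distances at least $2\rho$. Let $q$ be its cardinality. Every $x_j$ is at distance less than $2\rho$ from a member of the family, so
$$
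\frac{2q}{2k-1}\ge1-\frac1{2k},\qquad\text{that is,}\qquad q\ge k-1+\frac1{4k}.
$$
Thus $q\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmshape}]
Fix $\rho\in(0,R)$. For large $j$, the operator $\ld_j$ satisfies \eqref{small} with $K=K_j$ and $\delta=\omega_n$. Proposition \ref{propballs} gives a union $U_j$ of $k$ disjoint balls of radius $\rho$ with $|U_j\setminus\Omega_j|\le k\omega_nK_j^{-n}$. Then
$$
|\Omega_j\triangle U_j|=|\Omega_j|-|U_j|+2|U_j\setminus\Omega_j|\le k\omega_n\bigl(R^n-\rho^n+2K_j^{-n}\bigr).
$$
We conclude by letting $\rho\to R$ along a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpack}]
The upper bound in \eqref{pack} is Proposition \ref{propopt} with $\rho=\rho_k$. For the lower bound, let $|b|\le K$ and $\rho=\rho_k+1/K\le2\rho_k$. Suppose that \eqref{small} holds, and let $x$ be one of the $k$ points given by Proposition \ref{propballs}.

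If $B_\rho(x)$ contained a point $z\in\partial\Omega$, then $B_{1/K}(z)\subset B_{\rho+1/K}(x)$. As $1/K\le\rho_k\le\operatorname{diam}\Omega$, condition \eqref{dens} would contradict \eqref{inside}. So $B_\rho(x)\subset\Omega$. But then $\Omega$ contains $k$ disjoint balls of radius $\rho>\rho_k$, which is impossible.

Hence \eqref{small} fails. Since $\re\lambda_k\ge\gamma_k$ and $e^{-K\rho}=e^{-1}e^{-K\rho_k}$, the lower bound follows.
\end{proof}

\section{Proof of the optimality result}\label{sec-opt}

\begin{proof}[Proof of Proposition \ref{propopt}]
Let $x_1,\dots,x_k$ be the centers of the balls, and set
$$
w(x)=\min_i|x-x_i|,\qquad b=-K\nabla w .
$$
Then $|b|\le K$, and $\ld=e^{Kw}\dv(e^{-Kw}\nabla\,\cdot\,)$ is self-adjoint in $L^2(\Omega,e^{-Kw}dx)$. In $B_\rho(x_i)$ we have $w=|x-x_i|$. Translating the minimizer in \eqref{lstar} to each ball gives $k$ functions in $H^1_0(\Omega)$ supported in disjoint balls, each with Rayleigh quotient $\lambda_*(\omega_n\rho^n)$. The first inequality in \eqref{opt} follows from the min--max principle.

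For the second inequality we may assume $\rho=1$, by scaling. If $K\le1$, the weight in \eqref{lstar} lies between $e^{-1}$ and $1$, so $\lambda_*(\omega_n)\le C$. If $K\ge1$, we use the test function $v=1-e^{-K(1-|x|)}$. It satisfies $v\ge1-e^{-1/2}$ for $|x|\le1/(2K)$. Therefore
$$
\int_{B_1}v^2e^{-K|x|}\ge cK^{-n},\qquad\int_{B_1}|\nabla v|^2e^{-K|x|}=K^2e^{-2K}\int_{B_1}e^{K|x|}\le CKe^{-K}.
$$
So $\lambda_*(\omega_n)\le CK^{n+1}e^{-K}$.
\end{proof}

\section{Appendix}

\subsection{Standard spectral facts}\label{app1}

Under \eqref{hyp}, the operator $-\ld$ is defined by a closed sectorial form on $H^1_0(\Omega)$, and has compact resolvent in $L^2(\Omega)$. It is a relatively compact perturbation of the self-adjoint operator $-\dv(A\nabla\,\cdot\,)$, whose inverse lies in a Schatten class. By Keldysh's theorem \cite[Chapter V]{GK}, its generalized eigenfunctions span a dense subspace. In particular there are infinitely many eigenvalues.

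The semigroup $S_t$ is positive, is contractive in $L^\infty$, and increases with the domain. It is irreducible if $\Omega$ is connected, and has a bounded kernel for $t>0$. These facts hold in arbitrary open sets; see \cite[Chapters 4 and 6]{Ou}. Since $S_1$ maps each generalized eigenspace onto itself, generalized eigenfunctions are bounded. They are continuous in $\Omega$ by the De Giorgi--Nash theorem.

If $\Omega$ is connected, the Perron--Frobenius theorem for irreducible compact kernel operators \cite[Chapter V]{Sch} applies. It shows that $-\ld$ has a real, algebraically simple eigenvalue of least real part, called the principal eigenvalue. The corresponding eigenfunctions of $\ld$ and of its adjoint are positive almost everywhere.

\subsection{Convexity of the extremal eigenvalue}

\begin{prop}\label{propconv}
The function $s\mapsto\lambda_*(s)$ is strictly decreasing and strictly convex.
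\end{prop}

\begin{proof}
Let $\mu(R)=\lambda_*(\omega_nR^n)$. The radius is an increasing and strictly concave function of the volume. It thus suffices to show that $\mu$ is strictly decreasing and convex.

Let $\phi_R>0$ be the radial first eigenfunction in $B_R$. Set $\psi_R=\sqrt m\,\phi_R$, normalized by $\psi_R'(R)=-1$. With $a=(n-1)/2$, we have
$$
\psi_R''=\bigl(V-\mu(R)\bigr)\psi_R\ \text{ in }(0,R),\qquad V(r)=\frac{a(a-1)}{r^2}-\frac{aK}r+\frac{K^2}4 .
$$
Hadamard's formula gives
\begin{equation}\label{had}
\mu'(R)=-\frac{m(R)\,\phi_R'(R)^2}{\int_0^R\phi_R^2\,m}=-\Bigl(\int_0^R\psi_R^2\Bigr)^{-1}<0 .
\end{equation}
We show that the last integral increases with $R$.

Fix $R,h>0$. On $(0,R]$, put $\psi=\psi_R$, $\tilde\psi(r)=\psi_{R+h}(r+h)$ and $W=\tilde\psi\psi'-\tilde\psi'\psi$. Then
$$
W(R)=0,\qquad W'=-Q\,\psi\tilde\psi,\qquad Q(r):=V(r+h)-V(r)+\mu(R)-\mu(R+h).
$$
We claim that $W\ge0$. If $n\in\{2,3\}$, then $V$ is nondecreasing, so $Q>0$ and the claim follows. If $n\ge4$, then $a>1$, and the function
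$$
r(r+h)Q(r)=ahK-a(a-1)h\Bigl(\frac1r+\frac1{r+h}\Bigr)+r(r+h)\bigl(\mu(R)-\mu(R+h)\bigr)
$$
is increasing. So $Q$ changes sign at most once, from negative to positive. Hence $W$ is first nondecreasing and then nonincreasing. Also $W(0^+)=0$, because $\psi=O(r^a)$ and $\psi'=O(r^{a-1})$ as $r\to0$. The claim follows in this case too.

Consequently $(\tilde\psi/\psi)'=-W/\psi^2\le0$. Since $\tilde\psi/\psi\to1$ as $r\to R$, we get $\tilde\psi\ge\psi$ on $(0,R)$. Therefore
$$
\int_0^{R+h}\psi_{R+h}^2>\int_0^R\tilde\psi^2\ge\int_0^R\psi_R^2 .
$$
By \eqref{had}, $\mu'$ is increasing.
\end{proof}

\end{document}
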